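# A FLEMING–VIOT PROCESS AND A PÓLYA URN READ BACKWARDS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Walker, Hatjispyros and Nicoleris on the number of initial atoms that reappear in a Pólya-urn sample. The urn is driven by independent choices, and when these are examined from last to first they behave like draws without replacement. The distribution is then read off from a single product, with no combinatorial identity and no induction. The same reversal leads to the Chapman–Kolmogorov equation for the associated Fleming–Viot transition function.

**1. Introduction.** The Fleming–Viot process [7] is a diffusion whose states are probability measures on a compact metric space $S$. Under parent-independent mutation, with parameter $\theta>0$ and type distribution $\nu_0$, its stationary law is that of the Dirichlet process [6] with parameter $\theta\nu_0$. For a finite nonzero measure $\alpha$ on $S$, we write $\Pi(\cdot|\alpha)$ for the law of the Dirichlet process with parameter $\alpha$. We also write
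$$a_{(m)}=a(a+1)\cdots(a+m-1),\qquad a_{[m]}=a(a-1)\cdots(a-m+1),$$
with empty products equal to 1, and $C(m,r)=m_{[r]}/r!$.

Let $D_t$ be the pure death process started from infinity with rates $\lambda_n=\frac12n(n-1+\theta)$, studied in [8, 11], and put $d_n(t)=P(D_t=n)$. Ethier and Griffiths [4] showed that the transition function is
$$P(t,\mu,\cdot)=\sum_{n=0}^\infty d_n(t)K_n(\mu,\cdot),\tag{1.1}$$
where
$$K_n(\mu,\cdot)=\int\Pi\Big(\cdot\,\Big|\,\theta\nu_0+\sum_{i=1}^n\delta_{X_i}\Big)\mu(dX_1)\cdots\mu(dX_n).$$

Walker, Hatjispyros and Nicoleris [12] approached (1.1) through Bayesian nonparametrics. Their main result, Theorem 3.1 below, gives the law of the number of the $X_i$ that are copied in a Pólya-urn sample. They prove it by summing over the multiplicities of the copies and evaluating the sum with Stirling numbers. Favaro, Feng and Jenkins [5, Theorem 2.1] derive the formula again and relate it to the coalescent. For $\theta=0$, Burden and Griffiths [3, Lemma 1] give a short proof by counting lattice points under the Dirichlet-multinomial law.

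Our aim is to obtain the formula for every $\theta$ without considering multiplicities at all. We record each atom at the *last* time it is copied directly. All arrangements of $r$ such times among $m$ draws then have the same probability, and the theorem follows at once.

Section 2 describes the urn by independent choices. Section 3 states the theorem and its application to (1.1). The proofs are in Section 4, and Section 5 compares the argument with others. The proof of the theorem consists of Section 2 and Result [A], and uses no outside result.

**2. The Pólya urn using independent choices.** Given $X_1,\ldots,X_n$, the Pólya-urn scheme of Blackwell and MacQueen [2] generates $Y_1,\ldots,Y_m$ by
$$Y_j\mid Y_1,\ldots,Y_{j-1}\ \sim\ \frac{\theta\nu_0+\sum_{i=1}^n\delta_{X_i}+\sum_{l<j}\delta_{Y_l}}{\theta+n+j-1}.\tag{2.1}$$
Let $J_j$ record which term of the numerator is used at draw $j$:

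- if $J_j=0$, then $Y_j$ is a fresh value $V_j\sim\nu_0$;
- if $J_j=i$ with $1\le i\le n$, then $Y_j$ copies $X_i$;
- if $J_j=n+l$ with $1\le l<j$, then $Y_j$ copies $Y_l$.

The value $0$ has probability $\theta/(\theta+n+j-1)$ and each other value has probability $1/(\theta+n+j-1)$, whatever happened earlier. Hence $J_1,\ldots,J_m$ are *independent*. They are also independent of the $X_i$ and of the independent values $V_j$. This is the standard recursive-tree description of Hoppe's urn; see [9, 10].

A copy of $X_i$ carries the index $i$ and passes it on to its own copies. Let $A$ be the set of indices carried by $Y_1,\ldots,Y_m$, and let $R=|A|$. If the $X_i$ are distinct and are not atoms of $\nu_0$, then $R$ is almost surely the number of the $X_i$ that occur among the $Y_j$. Counting indices, as in [12], covers tied values as well.

The first $Y_j$ to carry the index $i$ must have copied $X_i$ directly. Therefore
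$$A=\{J_1,\ldots,J_m\}\cap\{1,\ldots,n\}.\tag{2.2}$$

**3. Chapman–Kolmogorov conditions.** Write $P(r|m,n)$ for the probability that $R=r$. It vanishes when $r>\min\{m,n\}$.

THEOREM 3.1 (Walker, Hatjispyros and Nicoleris). *For $\theta>0$, integers $m,n\ge0$ and $0\le r\le\min\{m,n\}$,*
$$P(r|m,n)=C(m,r)\,\frac{n_{[r]}(\theta+r)_{(m-r)}}{(\theta+n)_{(m)}}=r!\,C(m,r)C(n,r)\,\frac{\theta_{(m)}\theta_{(n)}}{\theta_{(m+n)}\theta_{(r)}}.\tag{3.1}$$

This is proved as Result [A] in Section 4. For completeness we also carry out the application for which the theorem was intended. Result [B] shows that a step of $K_n$ followed by a step of $K_m$ is a mixture of single steps:
$$\int K_n(\mu,d\nu)K_m(\nu,\cdot)=\sum_rP(r|m,n)K_r(\mu,\cdot).\tag{3.2}$$
Result [C] shows that, if $p_s(n,r)$ is the probability that the death process moves from $n$ to $r$ in time $s>0$, then
$$\sum_{m=0}^\infty d_m(s)P(r|m,n)=p_s(n,r).\tag{3.3}$$
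Since $\sum_nd_n(t)p_s(n,r)=d_r(t+s)$ and all terms are nonnegative, these give
$$\int P(t,\mu,d\nu)P(s,\nu,\cdot)=\sum_{r,n,m}d_n(t)d_m(s)P(r|m,n)K_r(\mu,\cdot)=P(t+s,\mu,\cdot)$$
for all $s,t>0$, which is the Chapman–Kolmogorov equation.

**4. Technical results.**

*Result* [A]. We begin with the theorem.

PROOF OF THEOREM 3.1. Reveal the choices in the order $J_m,J_{m-1},\ldots,J_1$. Call a choice a *success* if it lies in $\{1,\ldots,n\}$ and differs from all those revealed before it, and a *failure* otherwise. By (2.2), $R$ is the number of successes.

Suppose that the choices revealed so far contain $a$ successes and $b$ failures. The next choice is $J_j$ with $j=m-a-b$. It is independent of those revealed, and $n-a$ of its values give a success. So it is a success or a failure with respective probabilities
$$\frac{n-a}{\theta+n+m-1-a-b}\qquad\text{and}\qquad\frac{\theta+m-1-b}{\theta+n+m-1-a-b}.\tag{4.1}$$
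Each of the $C(m,r)$ orderings of $r$ successes and $m-r$ failures therefore has the same probability,
$$\frac{n_{[r]}\,(\theta+m-1)_{[m-r]}}{(\theta+n+m-1)_{[m]}}=\frac{n_{[r]}\,(\theta+r)_{(m-r)}}{(\theta+n)_{(m)}}.$$
This proves the first form of (3.1). The second is the same expression, because $n_{[r]}=r!\,C(n,r)$, $(\theta+r)_{(m-r)}=\theta_{(m)}/\theta_{(r)}$ and $(\theta+n)_{(m)}=\theta_{(m+n)}/\theta_{(n)}$. □

*Result* [B]. We now prove (3.2), using two standard properties of the Dirichlet process. First, an independent sample from a random measure with law $\Pi(\cdot|\theta\nu_0+\sum_i\delta_{X_i})$ has, unconditionally on that measure, the law (2.1); see [2]. Second, by [1, 6], every finite nonzero measure $\beta$ satisfies
$$\int\Pi(\cdot|\beta+\delta_y)\,\frac{\beta(dy)}{\beta(S)}=\Pi(\cdot|\beta).\tag{4.2}$$

Take $X_1,\ldots,X_n$ independent with law $\mu$, and run the urn. For $0\le j\le m$, put
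$$A_j=\{J_{j+1},\ldots,J_m\}\cap\{1,\ldots,n\},\qquad\alpha_j=\theta\nu_0+\sum_{i\in A_j}\delta_{X_i}+\sum_{l\le j}\delta_{Y_l}.$$
Since $A_m$ is empty, the first property shows that the left side of (3.2) is $E\,\Pi(\cdot|\alpha_m)$. Since $A_0=A$ is independent of the $X_i$, the right side is $E\,\Pi(\cdot|\alpha_0)$. It remains to show that $E\,\Pi(\cdot|\alpha_j)=E\,\Pi(\cdot|\alpha_{j-1})$ for $1\le j\le m$.

Condition on the $X_i$ and on all $(J_l,V_l)$ with $l\ne j$. This leaves the law of $(J_j,V_j)$ unchanged and fixes the measure
$$\beta=\theta\nu_0+\sum_{i\in A_j}\delta_{X_i}+\sum_{l<j}\delta_{Y_l}.$$
If $J_j$ is a success, then $A_{j-1}=A_j\cup\{J_j\}$ and $Y_j=X_{J_j}$, so $\alpha_{j-1}=\alpha_j$.

If $J_j$ is a failure, then $\alpha_{j-1}=\beta$ and $\alpha_j=\beta+\delta_{Y_j}$. The failing values of $J_j$ correspond exactly to the terms of $\beta$, so, given a failure, $Y_j$ has law $\beta/\beta(S)$. By (4.2), the conditional mean of $\Pi(\cdot|\alpha_j)$ is then $\Pi(\cdot|\alpha_{j-1})$. Taking expectations proves (3.2). □

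*Result* [C]. Finally we prove (3.3). The cases $r=n$ and $r=n-1$ are treated in [12], and the full identity is part of [5, Theorem 2.1]. The following intertwining argument does not need the series for $d_m(s)$.

Fix $r$ and $n$, and let $M\ge n$. The matrix $H(m,k)=P(r|m,k)$, $0\le m,k\le M$, is symmetric by the second form of (3.1). For $m\ge1$, that form also gives
$$m(\theta+m-1)H(m-1,k)=(m-r)(\theta+m+k-1)H(m,k).$$
Let $Q$ be the generator of the death process on $\{0,\ldots,M\}$. Then
$$(QH)(m,k)=\lambda_m\{H(m-1,k)-H(m,k)\}=\tfrac12\{mk-r(\theta+m+k-1)\}H(m,k).$$
The first and last expressions also agree for $m=0$, where both vanish. Thus $QH$ is symmetric, so $QH=HQ^{\mathsf T}$, and hence $e^{sQ}H=He^{sQ^{\mathsf T}}$. The $(M,n)$ entry of this equation is
$$\sum_{m=0}^Mp_s(M,m)P(r|m,n)=\sum_{k=0}^nP(r|M,k)\,p_s(n,k).\tag{4.3}$$

Now let $M\to\infty$. For each fixed $k$ we have $P(k|M,k)=M_{[k]}/(\theta+M)_{(k)}\to1$, so the right side of (4.3) tends to $p_s(n,r)$.

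The left side equals $E\,P(r|D_{\tau_M+s},n)$, where $\tau_M$ is the time at which $D$ reaches $M$. Since $E\tau_M=\sum_{k>M}\lambda_k^{-1}\to0$, the times $\tau_M$ decrease to zero almost surely. By right continuity of $D$ and bounded convergence, the left side tends to $E\,P(r|D_s,n)$. This proves (3.3). □

**5. Discussion.** The probabilities (4.1) are those of sampling without replacement from $n$ red and $\theta+m-1$ white balls, with the white total allowed to be any positive real number. So $R$ has a hypergeometric law, and the reversed choices are the draws that produce it. The independent choices and the hypergeometric product are both classical. The contribution here is the reversal that connects them, which we have not seen used for this result.

5.1. *Comparison with other proofs.* The proof in [12] can itself be shortened, because its Lemma 4.2 is the Chu–Vandermonde identity
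$$\sum_kC(m-r,k)\,r_{(k)}\theta_{(m-r-k)}=(\theta+r)_{(m-r)}.$$
Even then it needs the joint law of the multiplicities, a count of compositions, and the evaluation of this sum, directly or by generating functions. The lattice count of [3] is the case $\theta=0$, in which the sum has a single term. One can also check (3.1) by induction on $m$, but this requires knowing the formula in advance and verifying a recurrence. Result [A] needs none of these steps, and it explains each factor in the answer.

The direction of reading matters. For $n=1$ and $m=2$, the atom is first copied at draw 1 with probability $1/(\theta+1)$, and first copied at draw 2 with probability $\theta/\{(\theta+1)(\theta+2)\}$. These are unequal. Its last direct copy, on the other hand, occurs at either draw with the same probability $1/(\theta+2)$.

5.2. *The case $\theta=0$.* When $n\ge1$, the proof of the first form of (3.1) applies unchanged with $\theta=0$. For $m\ge1$ it gives $P(0|m,n)=0$ and
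$$P(r|m,n)=\frac{C(n,r)\,C(m-1,r-1)}{C(n+m-1,m)},\qquad1\le r\le\min\{m,n\},$$
in agreement with [12, Section 5.1] and [3, Lemma 1].
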